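# Minimax Robust Batch Policy Learning without Stationarity, Positivity or Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to learn, from $N$ logged transitions of a Markov decision process, the best policy in a given class under the robust average reward criterion of Qi and Liao. We construct a pessimistic doubly robust estimator whose regret against any policy covered by the data is a sum of two terms. The first scales with the efficiency bound of that one policy and with the complexity of the policy class. The second carries the complexity of the nuisance models. It is of order $N^{-\min\{3/4,\,1/(1+\alpha)\}}$ up to logarithms under exponential mixing, where $\alpha<1$ is the entropy exponent of those models. The data may be nonstationary, and the models need only be correctly specified. Lower bounds show that the first term is optimal up to a constant factor and that the second has the optimal exponent.

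## 1. Introduction

In mobile health or inventory control, a policy learned from past records will be run for an unknown time and from an unknown initial distribution. Qi and Liao (2020) therefore score a policy by its worst mean reward over a total variation ball around its stationary distribution. Their main theorem bounds the regret of a doubly robust method, with probability $1-1/N$ and for large $N$, by a multiple of
$$\log N\,\sqrt{v\Sigma/N}.$$
Here $v$ measures the complexity of the policy class and $\Sigma$ is the largest efficiency bound in the class.

That theorem requires stationary data, a behavior density bounded away from zero, and uniform mixing of the target policies. It also requires nuisance functions that are Lipschitz in the policy, and two completeness conditions, which say that the working models detect every Bellman error. The authors ask for a regret bound without stationarity and positivity.

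We remove all of these requirements and determine the minimax rate.

1. **Upper bound (Theorem 1).** We assume mixing data, correctly specified value functions, and a correctly specified ratio function for the comparator policy alone. The leading term involves the comparator's own variance in place of $\Sigma$. In the setting of Qi and Liao, $\sqrt v\log N$ becomes $\sqrt{v+\log(1/\delta)}$ at confidence level $1-\delta$.
2. **Lower bounds (Theorems 2 and 3).** The leading term cannot be improved, including the logarithm inside it. Neither can the exponent of the remainder, which changes form at $\alpha=1/3$.
3. **Arbitrary data (Theorem 4).** Without mixing, a root-$N$ bound survives, but the complexity of the nuisance models enters its leading term, and in that bound it cannot be removed.

Leading terms free of nuisance complexity were obtained under positivity by Athey and Wager (2021) for one-stage problems and by Liao et al. (2022) for the average reward. Jin et al. (2022) removed positivity from the one-stage problem by variance-based pessimism, with known propensities. For Markov decision processes, guarantees under partial coverage include Jiang and Huang (2020), Xie et al. (2021), Zhan et al. (2022) and Ozdaglar et al. (2024). Their leading terms contain the complexity of a value or weight class. Zurek et al. (2025) give sharp tabular bounds for the average reward. These scale with the number of states and replace our uniform bound on the value functions by coverage of transient states.

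For evaluating one discounted policy, Uehara et al. (2021) proved efficiency under completeness. Closest to our method, van der Laan and Kallus (2025, 2026) showed that occupancy weighting removes the need for completeness, and van der Laan et al. (2026) test Bellman residuals against a weight times a difference of value functions. We use the same test functions. Their arguments rest on the contraction provided by discounting, which is absent here. We control a Dirichlet form instead, in the spirit of Tsitsiklis and Van Roy (1999), and neither nuisance function needs to be estimated consistently. We also borrow confidence sets defined by test functions from Zanette and Wainwright (2022), and the balancing of weights against the remaining regression error from Hirshberg and Wager (2021).

Sections 2 and 3 describe the model and the criterion. Section 4 presents the method, Section 5 the results, and Section 6 their limitations. The proofs are in the Appendix.

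## 2. Framework

### 2.1. Time-homogeneous Markov Decision Processes

Let $\mathcal S$ be a standard Borel state space, $\mathcal A$ a finite action space and $P$ the transition kernel. The reward is a known function $\mathcal R$ of the state, with $|\mathcal R|\le R_{\max}$. Write $x=(s,a)$ for a state-action pair and $z=(x,s')$ for a transition.

The class $\Pi$ consists of stationary Markov policies, each with a unique stationary state-action distribution $d^\pi$. Define
$$D_\pi f(z)=\sum_{a'}\pi(a'|s')f(s',a')-f(x),\qquad d(\pi,\pi')=\sup_s\|\pi(\cdot|s)-\pi'(\cdot|s)\|_1 .$$
Then $\|(D_\pi-D_{\pi'})f\|_\infty\le d(\pi,\pi')\|f\|_\infty$.

### 2.2. Batch RL

We observe $Z_t=(X_t,S'_t)$ for $t=1,\dots,N$, with $N\ge3$. Given $Z_1,\dots,Z_{t-1}$ and $X_t$, the state $S_t'$ has law $P(\cdot|X_t)$. This covers any concatenation of trajectories generated by unknown, history-dependent behavior policies.

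Let $\mu$ be the average of the laws of $X_1,\dots,X_N$. We write $\mathbb P_0k$ for the integral of $k$ under $\mu\otimes P$, and $\|k\|^2=\mathbb P_0k^2$.

## 3. The Robust Average Reward Criterion

Fix $c\in[0,1)$. For $\theta=(\pi,\beta)$ in $\Theta=\Pi\times[-R_{\max},R_{\max}]$, put
$$r_\beta=\beta-\frac{(\beta-\mathcal R)_+}{1-c},\qquad M(\theta)=\int r_\beta\,\mathrm d d^\pi,\qquad \rho(\pi)=\max_\beta M(\pi,\beta).$$
Suppose that the essential infimum of $\mathcal R$ under every $d^\pi$ is $R_{\min}=\inf\mathcal R$. By Theorem 1 of Qi and Liao (2020), the worst mean reward over the total variation ball of radius $c$ is then $cR_{\min}+(1-c)\rho(\pi)$.

As in that paper, the regret of $\hat\pi\in\Pi$ is $\sup_\Pi\rho-\rho(\hat\pi)$. For $c=0$, $\rho$ is the long-run average reward. We give $\Theta$ the metric $d(\theta,\theta')=\max\{d(\pi,\pi'),\|r_\beta-r_{\beta'}\|_\infty\}$.

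## 4. Efficient Statistical Estimation

The method uses a class $\mathcal F$ of bounded value functions and a class $\mathcal W$ of weight functions with values in $[0,W]$, where $W\ge1$. After rescaling the rewards and $\mathcal F$ by a common constant, we assume
$$R_{\max}\le(1-c)/3,\qquad \|Q\|_\infty\le1\quad(Q\in\mathcal F).$$
In particular $|r_\beta|\le1$. Define
$$\mathcal D=\mathcal F-\mathcal F,\qquad \mathcal H=\{f,\ f^2:f\in\mathcal D\},\qquad T_\theta(\eta,Q)=r_\beta+D_\pi Q-\eta .$$

The tuning parameters $b,v,\alpha,\delta,\varepsilon,\zeta$ are specified in Section 5, and $C_1$ is a sufficiently large universal constant. Put $\phi(g)=\varepsilon\|g\|_\infty^{1-\alpha}$, and let $\Theta_N$ be a smallest $\varepsilon^2$-net of $\Theta$. All selections below are taken to be measurable.

### 4.1. Random Block Splitting

Cut the data into consecutive blocks of length $b$; the last may be shorter. Draw independent uniform labels $\chi_0,\chi_1,\ldots\in\{0,1,2\}$. Block $j$ belongs to fold $i\in\{1,2\}$ if $\chi_j=i$ and $\chi_{j-1}=0$. Set
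$$\mathbb P_ik=\frac9N\sum_{t\in\text{fold }i}k(Z_t).$$
Selected blocks are never adjacent, and both folds have mean $\mathbb P_0$ however the law of the data changes over time.

For $i\in\{0,1\}$, the *imbalance* and the *condition number* of a weight $w$ are
$$\operatorname{Imb}_i(\pi,w)=\max\Big\{|\mathbb P_iw-1|,\ \sup_{h\in\mathcal H}|\mathbb P_iwD_\pi h|\Big\},$$
$$\tau_i(\pi,w)=1\vee\sup_{w'\in\mathcal W}\frac{\mathbb P_iw(w-w')}{W\{\operatorname{Imb}_i(\pi,w')+\varepsilon\}}.$$

### 4.2. Nuisance Functions Estimation

**Value functions.** For $\theta\in\Theta_N$, let $\mathcal C_\theta$ be the set of $(\eta,Q)\in[-1,1]\times\mathcal F$ such that
$$|\mathbb P_1\,wg\,T_\theta(\eta,Q)|\le\phi(g)\qquad\text{for all }w\in\mathcal W,\ g\in\mathcal D\cup\{1\}.\tag{1}$$
Choose any $(\hat\eta_\theta,\hat Q_\theta)\in\mathcal C_\theta$, and write $\hat T_\theta=T_\theta(\hat\eta_\theta,\hat Q_\theta)$.

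**Weights.** Call $w\in\mathcal W$ *admissible* for $\theta$ if
$$|\mathbb P_1w-1|\le\varepsilon,\qquad |\mathbb P_1wD_\pi h|\le\phi(h)+4\varepsilon^2\quad(h\in\mathcal H),\tag{2}$$
$$|\mathbb P_1wD_\pi(\hat Q_\theta-Q)|\le C_1\zeta\qquad\text{for all }(\eta,Q)\in\mathcal C_\theta.\tag{3}$$
We *retain* $\theta$ if $\mathcal C_\theta$ is nonempty and an admissible weight exists.

### 4.3. A Pessimistic Learning Method

Define $\hat\sigma(\theta,w)=(\mathbb P_1w^2\hat T_\theta^2)^{1/2}+\sqrt{W\varepsilon}$ and
$$\Phi(\sigma,\tau)=\sigma\sqrt{\frac{v\log(e+W\tau/\sigma^2)+\log(1/\delta)}N},\qquad \Phi(0,\tau)=0.$$
For each retained $\theta$, choose an admissible $\hat w_\theta$ that minimizes $\Phi(\hat\sigma(\theta,w),\tau_1(\pi,w))$ to within a factor of two. Denote the two resulting arguments by $\hat\sigma_\theta$ and $\hat\tau_\theta$.

The second fold gives the doubly robust estimate
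$$\hat M(\theta)=\hat\eta_\theta+\mathbb P_2\hat w_\theta\hat T_\theta .$$
Our estimator $\hat\pi$ is the policy component of a retained $\hat\theta$ that maximizes $\hat M(\theta)-C_1\Phi(\hat\sigma_\theta,\hat\tau_\theta)$. It is arbitrary if nothing is retained.

## 5. Theoretical Results

### 5.1. Technical Assumptions

Fix $\delta\in(0,1/4]$. Let $\beta_{\rm mix}(b)$ be the supremum over $t$ of the total variation distance between the joint law of $(Z_1,\dots,Z_t)$ and $(Z_{t+b+1},\dots,Z_N)$ and the product of their laws.

**Assumption 1.** The block length satisfies $(N/b)\,\beta_{\rm mix}(b)\le\delta$.

Exponential mixing allows $b=O(\log(N/\delta))$. Independent trajectories of length $T_0$ allow $b=T_0$, with no condition on the behavior policy.

**Assumption 2.** There are $v,\Gamma\ge1$ and $\alpha\in(0,1)$ such that, for $0<u\le1$, the covering numbers satisfy
$$\log\mathcal N(u,\Pi,d)\le v\log(e/u),$$
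$$\max\{\log\mathcal N(u,\mathcal F,\|\cdot\|_\infty),\ \log\mathcal N(u,\mathcal W/W,\|\cdot\|_\infty)\}\le\Gamma u^{-2\alpha}.$$

**Assumption 3.** For each $\theta\in\Theta$ there is $Q^\theta\in\mathcal F$ such that $\xi_\theta:=T_\theta(M(\theta),Q^\theta)$ has conditional mean zero given every $x$.

Note that $|\xi_\theta|\le2$. We say that $\omega\in\mathcal W$ *covers* $\pi$ if $\operatorname{Imb}_0(\pi,\omega)=0$. This holds whenever $\omega$ is the density ratio $\mathrm dd^\pi/\mathrm d\mu$. In that case
$$\sigma^2(\pi,\omega):=\|\omega\,\xi_{(\pi,\beta^*)}\|^2,\qquad \beta^*\in\arg\max_\beta M(\pi,\beta),$$
is the efficiency bound of Qi and Liao (2020, Theorems 4 and 5). We use the same notation for any covering weight.

### 5.2. Regret Guarantee

**Theorem 1.** *Suppose that Assumptions 1–3 hold. For a sufficiently large $C_\alpha$ depending only on $\alpha$, take*
$$\varepsilon=C_\alpha W\sqrt{\frac{b\{\Gamma+v\log N+\log(1/\delta)\}}N},\qquad \zeta=\varepsilon^{\min\{3/2,\ 2/(1+\alpha)\}}\log N .$$
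*There is a universal constant $C$ such that, with probability at least $1-4\delta$, for every $\pi\in\Pi$ and every $\omega$ that covers it,*
$$\rho(\pi)-\rho(\hat\pi)\le C\,\sigma\sqrt{\frac{v\log(e+W\tau/\sigma^2)+\log(1/\delta)}N}+C\zeta,\tag{4}$$
*where $\sigma=\sigma(\pi,\omega)$ and $\tau=\tau_0(\pi,\omega)$.*

**Remark 1.** Neither $b$ nor $\Gamma$ multiplies the first term. For fixed classes and $\delta$, the second term is $o(N^{-1/2})$ whenever $b\le N^\kappa$ with $\kappa<\min\{1/3,(1-\alpha)/2\}$. Sufficiently fast polynomial mixing is therefore enough.

**Remark 2.** No assumption is made on $\tau$. We always have $\tau\le\sqrt N$, so up to the term $C\zeta$ the logarithm in (4) is $O(\log N)$.

The condition number is often bounded. Suppose that $\omega=a+t\,\mathbb E[D_\pi H\,|\,x]$ for some constants $a,t$ and some $H\in\mathcal D$. Then $a=\|\omega\|^2\le W$, and $\mathbb P_0\omega(\omega-w')\le(W+|t|)\operatorname{Imb}_0(\pi,w')$ for every $w'$. Hence
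$$\tau\le1+|t|/W.\tag{5}$$

**Corollary 1.** *Under the assumptions of Theorem 6 of Qi and Liao (2020), the classes $\mathcal F,\mathcal W$ can be chosen so that, for $1/(4N)\le\delta\le1/4$ and with probability at least $1-4\delta$,*
$$\operatorname{Regret}(\hat\pi)\le C\sigma_*\sqrt{\frac{v\log(e+C'/\sigma_*^2)+\log(1/\delta)}N}+o(N^{-1/2}).$$
*Here $\sigma_*^2\le\Sigma$ is the efficiency bound of an optimal policy, $v=O(1+\operatorname{VC}(\Pi))$ in their notation, and $C'$ does not depend on $N$.*

### 5.3. Minimax Lower Bounds

The next two theorems apply to every estimator with values in $\Pi$, including those that know $\mathcal F$ and $\mathcal W$.

**Theorem 2.** *Fix $c\in[0,1)$ and $\alpha\in(0,1)$. Let $v,\tau\ge1$, $1\le\sigma^2\le W$ and $\delta\le1/50$. Put $\ell=v\log(e+W\tau/\sigma^2)+\log(1/\delta)$, and let $N\ge W^2\tau^2\ell$. There are classes $\Pi,\mathcal F,\mathcal W$ and a finite family of MDPs, observed through stationary trajectories, with the following properties.*

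*(a) Assumptions 1–3 hold with index $v$, weight bound $4W$, $b=O(\tau\log(N/\delta))$ and $\Gamma\le C_\alpha\ell$.*

*(b) Every policy is covered by its density ratio $\omega$, with $\sigma(\pi,\omega)\le7\sigma$ and $\tau_0(\pi,\omega)\le3\tau$.*

*(c) Every estimator has, in one of these MDPs and with probability at least $\delta$, regret at least $(1-c)\,\sigma\sqrt{\ell/N}\,/1200$.*

**Theorem 3.** *Let $c=0$ and $\alpha>0$. There is $C_\alpha$ such that, for $N\ge\Gamma\ge C_\alpha$, there are two policies and a finite family of MDPs, observed through i.i.d. transitions, with the following properties. The conditions of Assumptions 2 and 3 hold with $v=1$ and $W=4$, and both density ratios lie in $\mathcal W$. Every estimator has, in one of these MDPs and with probability at least $3/8$, regret at least*
$$C_\alpha^{-1}(\Gamma/N)^{\min\{3/4,\ 1/(1+\alpha)\}}.$$

**Remark 3.** For fixed $c$, Theorem 2 matches the first term of (4) in all of its parameters. Taking $\tau$ to be a small power of $N$ shows that a factor $\sqrt{\log N}$ is unavoidable under Assumptions 1–3 alone.

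Theorem 3 matches the second term as a function of $\Gamma/N$, up to logarithms. It also explains the restriction $\alpha<1$. At $\alpha=1$ the nuisance complexity enters at order $N^{-1/2}$, and for $\alpha>1$ that order is unattainable.

### 5.4. Data without Mixing

Let $\mathbb P_N$ be the average over all the data, and define the observed imbalance
$$\operatorname{Imb}_N(\pi,w)=\max\Big\{|\mathbb P_Nw-1|,\ \sup_{Q\in\mathcal F}|\mathbb P_NwD_\pi Q|\Big\}.$$
Let $(\check\pi,\check\beta,\check w)$ maximize $\mathbb P_Nwr_\beta-2\operatorname{Imb}_N(\pi,w)$ to within $N^{-1/2}$. This is an average reward version of the estimator of Jiang and Huang (2020).

**Theorem 4.** *(a) Under Assumptions 2 and 3 alone, with probability at least $1-\delta$, every $\pi\in\Pi$ satisfies*
$$\rho(\pi)-\rho(\check\pi)\le C_\alpha W\sqrt{\frac{\Gamma+v+\log(1/\delta)}N}+4\inf_{w\in\mathcal W}\operatorname{Imb}_N(\pi,w).$$

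*(b) Let $c=0$ and let $N$ be a multiple of $4m$. There is a family of instances with two policies, $W=2$, $\Gamma\le C_\alpha m$ and history-dependent behavior, in which Assumptions 2 and 3 hold and the infimum above is at most $3m/N$ for both policies. Every estimator has, in one of these instances and with probability at least $3/8$, regret at least $\sqrt{m/N}/64$.*

Part (b) adapts a phenomenon known in linear regression with adaptive covariates (Lattimore 2023; Lin et al. 2023).

## 6. Discussion

Our results are statistical, and we do not claim that the estimator can be computed efficiently. We have not optimized the dependence of $\zeta$ on $W$, $b$ or logarithmic factors.

For $\alpha<1/3$, the proof of Theorem 3 uses a slowly mixing target policy. It therefore does not contradict the faster remainder that Liao et al. (2022) obtain under stronger assumptions.

The balance condition in Theorem 4 is weaker than a bounded density ratio. We do not know whether the first term of (4) is attainable without mixing when the realized design dominates $d^\pi$.

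## Appendix. Technical Proofs

### A. Proof of Theorem 1

The symbol $\lesssim$ hides universal constants, and $c_\alpha$ denotes constants depending only on $\alpha$. We may assume $\varepsilon\le1/4$, since otherwise (4) is trivial. Put
$$\mathcal E=\Gamma+v\log N+\log(1/\delta),\qquad \mathbb G_i=\mathbb P_i-\mathbb P_0 .$$
Then $\sqrt{b\mathcal E/N}=\varepsilon/(C_\alpha W)$ and $\varepsilon\ge N^{-1/2}$. Since $\|r_\beta-r_{\beta'}\|_\infty\le|\beta-\beta'|/(1-c)$, we have $\log\mathcal N(u,\Theta,d)\le2v\log(e/u)$. In particular $\log|\Theta_N|\lesssim v\log N$.

**Reduction to independent blocks.** The estimator uses only the labels and the selected blocks, which are separated by at least $b$ transitions. Apply the definition of $\beta_{\rm mix}$ once for each gap, as in Yu (1994). Given the labels, the joint law of the selected blocks is within $\delta$ in total variation of the product of their laws. At a cost of $\delta$ in probability, we may thus assume that all blocks are independent, with their original laws.

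The contributions of the even blocks to $\mathbb P_ik$ are then independent, and so are those of the odd blocks. Each is bounded by $9b\|k\|_\infty/N$. By Cauchy–Schwarz, their second moments sum to at most $9b\|k\|^2/N$. For fixed $k$ and $L\ge1$, the inequalities of Hoeffding and Bernstein give, each with probability at least $1-4e^{-L}$,
$$|\mathbb G_ik|\lesssim\|k\|_\infty\sqrt{bL/N},\tag{6}$$
$$|\mathbb G_ik|\lesssim\|k\|\sqrt{bL/N}+\|k\|_\infty bL/N.\tag{7}$$

**Lemma 1.** *With probability at least $1-\delta$, the following hold for $i\in\{1,2\}$, $\theta,\theta'\in\Theta_N$, $w,w'\in\mathcal W\cup\{0\}$ and $(\eta,Q)\in[-1,1]\times\mathcal F$.*

*(a) $|\mathbb G_iw|\le\varepsilon$, $|\mathbb G_iwD_\pi h|\le\phi(h)$ and $|\mathbb G_iwgT_\theta(\eta,Q)|\le\phi(g)$, for $h\in\mathcal H$ and $g\in\mathcal D\cup\{1\}$.*

*(b) $|\mathbb G_ik|\le W\varepsilon$ when $k$ is $ww'$, $w^2T_\theta(\eta,Q)^2$ or $\mathbb E[(w\xi_\theta-w'\xi_{\theta'})^2|x]$.*

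*(c) $|\mathbb G_ik|\le\varepsilon(\|k\|_\infty/W)^{1-\alpha}$ when $k=wD_\pi f-w'D_\pi f'$ with $f,f'\in\mathcal D$.*

*Proof.* Divide the functions in (a) and (c) by $16W$, and those in (b) by $16W^2$. Let $\mathcal K$ be the resulting class, which is bounded by one. For fixed $\theta,\theta'$, its members depend in a Lipschitz way on boundedly many elements of $\mathcal F$, $\mathcal W/W$ and $[-1,1]$. Hence $\log\mathcal N(u,\mathcal K,\|\cdot\|_\infty)\le c_\alpha\mathcal Eu^{-2\alpha}$.

For $j\ge0$, let $\mathcal K_j$ be a smallest $2^{-j}$-net, with the zero function added. Apply (6) with $L=c_\alpha\mathcal E4^{\alpha j}$ and take a union bound. With probability at least $1-\delta$, for all $j$, $k\in\mathcal K_j$ and $k'\in\mathcal K_{j+1}$,
$$|\mathbb G_i(k-k')|\le c_\alpha\|k-k'\|_\infty2^{\alpha j}\sqrt{b\mathcal E/N}.$$
If $2^{-j-1}<\|k\|_\infty\le2^{-j}$, write $k$ as a uniformly convergent telescoping sum that starts at $0\in\mathcal K_j$. Summing a geometric series gives $|\mathbb G_ik|\le c_\alpha\|k\|_\infty^{1-\alpha}\sqrt{b\mathcal E/N}$. Now take $C_\alpha\ge16c_\alpha$. ∎

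We next introduce deterministic versions of the sets in Section 4.2. Let $\mathcal C^\circ_\theta$ be defined by (1), with $\mathbb P_0$ in place of $\mathbb P_1$ and $2\phi(g)$ in place of $\phi(g)$. Let $\mathcal W^\circ_\theta$ consist of the $w\in\mathcal W$ with
$$|\mathbb P_0w-1|\le2\varepsilon,\qquad|\mathbb P_0wD_\pi h|\le2\phi(h)+4\varepsilon^2\quad(h\in\mathcal H).$$
On the event of Lemma 1, $(M(\theta),Q^\theta)\in\mathcal C_\theta\subset\mathcal C_\theta^\circ$, and every weight satisfying (2) lies in $\mathcal W_\theta^\circ$.

**Lemma 2.** *Let $\theta\in\Theta_N$ and $w\in\mathcal W_\theta^\circ$.*

*(a) If $(\eta,Q),(\eta',Q')\in\mathcal C_\theta^\circ$, then $|\eta-\eta'|\lesssim\varepsilon$ and*
$$\mathbb P_0w\{D_\pi(Q-Q')\}^2\lesssim\phi(Q-Q')+\varepsilon^2.$$

*(b) For $\theta'\in\Theta$, we have $|M(\theta)-M(\theta')|\le2d(\theta,\theta')$ and*
$$\mathbb P_0w(\xi_\theta-\xi_{\theta'})^2\lesssim\varepsilon+d(\theta,\theta').$$

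*Proof.* By Jensen's inequality,
$$(D_\pi f)^2\le\sum_{a'}\pi(a'|s')\{f(s',a')-f(x)\}^2=D_\pi(f^2)-2fD_\pi f.\tag{8}$$
Note also that $1/2\le\mathbb P_0w\le3/2$.

(a) Put $f=Q-Q'$ and $a=\eta-\eta'$. Subtracting the constraints for the two pairs gives
$$|\mathbb P_0wg(D_\pi f-a)|\le4\phi(g)\qquad\text{for }g=1\text{ and }g=f.$$
The choice $g=1$, together with $|\mathbb P_0wD_\pi f|\lesssim\varepsilon$, gives $|a|\lesssim\varepsilon$. The choice $g=f$ then gives
$$|\mathbb P_0wfD_\pi f|\lesssim\phi(f)+\varepsilon\|f\|_\infty\lesssim\phi(f).$$
Since $f^2\in\mathcal H$, we also have $|\mathbb P_0wD_\pi(f^2)|\lesssim\phi(f)+\varepsilon^2$. Multiply (8) by $w\ge0$ and integrate.

(b) Write $d=d(\theta,\theta')$ and $f=Q^\theta-Q^{\theta'}$. Then
$$\xi_\theta-\xi_{\theta'}=D_\pi f+R-\{M(\theta)-M(\theta')\},\qquad R=r_\beta-r_{\beta'}+(D_\pi-D_{\pi'})Q^{\theta'},$$
and $|R|\le2d$. Integrating against $d^\pi\otimes P$ gives $|M(\theta)-M(\theta')|\le2d$. Conditioning on $x$ then gives $|\mathbb E[D_\pi f|x]|\le4d$. By (8), $\mathbb P_0w(D_\pi f)^2\lesssim\varepsilon+d$. The claim follows because $d^2\le2d$. ∎

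The next lemma produces the exponent of the remainder.

**Lemma 3.** *On the event of Lemma 1, except with probability $\delta$,*
$$|\mathbb G_iwD_\pi(Q-Q^\theta)|\lesssim\zeta$$
*for all $i\in\{1,2\}$, $\theta\in\Theta_N$, $w\in\mathcal W_\theta^\circ$ and $(\eta,Q)\in\mathcal C_\theta^\circ$.*

*Proof.* Fix $\theta$. Give $\mathcal W_\theta^\circ\times\mathcal C_\theta^\circ$ the pseudometric $\max\{\|w-w'\|_\infty/W,\|Q-Q'\|_\infty\}$. This set has $u$-nets, consisting of its own points, of log-cardinality at most $8\Gamma u^{-2\alpha}$. Put $u_0=\varepsilon^{1/(1+\alpha)}$. We use the $O(\log N)$ scales $u=2^{-j}$ in $(u_0/2,1]$.

Let $k=wD_\pi(Q-Q^\theta)$ and $k'=w'D_\pi(Q'-Q^\theta)$ come from two points at distance at most $3u$. Then
$$k-k'=wD_\pi(Q-Q')+(w-w')D_\pi(Q'-Q^\theta),$$
so $\|k-k'\|_\infty\lesssim Wu$. Use $w^2\le Ww$ for the first summand and $(w-w')^2\le3Wu(w+w')$ for the second. Lemma 2(a) gives
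$$\|k-k'\|^2\lesssim W(\varepsilon u^{1-\alpha}+\varepsilon^2)+Wu\varepsilon\lesssim W\varepsilon u^{1-\alpha}.$$
The same two bounds hold for $k$ itself with $u=1$.

Apply (7), with $L$ a large multiple of $\mathcal Eu^{-2\alpha}$, to the points of the coarsest net and to all such pairs in consecutive nets. A union bound over points, scales and $\theta$ costs probability at most $\delta$. Each link at scale $u$ then contributes at most a constant times
$$\varepsilon^{3/2}u^{(1-3\alpha)/2}+\varepsilon^2u^{1-2\alpha}\lesssim\varepsilon^{3/2}u^{(1-3\alpha)/2}\lesssim\max\{\varepsilon^{3/2},u_0^2\}.$$
The last step uses monotonicity in $u$ and the identity $\varepsilon^{3/2}u_0^{(1-3\alpha)/2}=u_0^2$.

The difference between $k$ and its approximation in the finest net has supremum norm $\lesssim Wu_0$. By Lemma 1(c), it contributes $\lesssim\varepsilon u_0^{1-\alpha}=u_0^2$. Summing over the scales proves the lemma. ∎

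Let $\Omega$ be the event on which the conclusions of Lemmas 1 and 3 hold.

**Lemma 4.** *On $\Omega$, if $w$ is admissible for $\theta$, then*
$$\hat\sigma(\theta,w)\asymp\|w\xi_\theta\|+\sqrt{W\varepsilon},\qquad |\hat\eta_\theta+\mathbb P_2w\hat T_\theta-M(\theta)-\mathbb P_2w\xi_\theta|\lesssim\zeta .$$

*Proof.* Write $\hat T_\theta=\xi_\theta+D_\pi f-a$, with $f=\hat Q_\theta-Q^\theta$ and $a=\hat\eta_\theta-M(\theta)$. Lemma 2(a) gives $|a|\lesssim\varepsilon$ and $\|w(\hat T_\theta-\xi_\theta)\|^2\lesssim W\varepsilon$. With Lemma 1(b), this proves the first claim.

The expression in the second claim equals $a(1-\mathbb P_2w)+\mathbb P_2wD_\pi f$. Its first part is $O(\varepsilon^2)$. For the second part, (3) with $Q=Q^\theta$ gives $|\mathbb P_1wD_\pi f|\le C_1\zeta$. Lemma 3, applied to both folds, transfers this bound to $\mathbb P_2$. ∎

**Lemma 5.** *Put $\psi_\theta=\hat w_\theta\xi_\theta$. On $\Omega$, except with probability $\delta$, every retained $\theta$ satisfies*
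$$|\mathbb P_2\psi_\theta|\lesssim\Phi(\hat\sigma_\theta,\hat\tau_\theta)+\zeta,$$
*with a constant that does not depend on $C_1$.*

*Proof.* **Continuity.** Let $\theta,\theta'$ be retained, with $\hat\tau_\theta,\hat\tau_{\theta'}\le2^j$ and weights $w,w'$. By (2), both $\operatorname{Imb}_1(\pi,w')$ and $\operatorname{Imb}_1(\pi',w)$ are $\lesssim\varepsilon+d(\theta,\theta')$. The definition of $\tau_1$ gives
$$\mathbb P_1(w-w')^2=\mathbb P_1w(w-w')+\mathbb P_1w'(w'-w)\lesssim W2^j\{\varepsilon+d(\theta,\theta')\}.$$
By Lemmas 1(b) and 2(b), on $\Omega$,
$$\|\psi_\theta-\psi_{\theta'}\|^2\lesssim W2^j\{\varepsilon+d(\theta,\theta')\}.\tag{9}$$

**Martingale bound.** Condition on the labels and on fold 1, which fixes all the $\psi_\theta$. Let $\psi$ be some $\psi_\theta$ or a difference of two of them. Then $\mathbb P_2\psi$ is a martingale sum with increments at most $36W/N$. Its predictable variation is $(9/N)\mathbb P_2\mathbb E[\psi^2|x]$, which on $\Omega$ is at most $(9/N)(\|\psi\|^2+W\varepsilon)$.

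Freedman's (1975) inequality states that a martingale with increments bounded by $B$ exceeds $\sqrt{2VL}+2BL/3$ in absolute value, while its predictable variation is at most $V$, with probability at most $2e^{-L}$. So on $\Omega$, except with probability $2e^{-L}$,
$$|\mathbb P_2\psi|\lesssim(\|\psi\|+\sqrt{W\varepsilon})\sqrt{L/N}+WL/N.\tag{10}$$

**Nets.** Let $K$ be the least integer with $4^{-K}\le\varepsilon$. Let $\Theta_{j,K}$ be the set of retained $\theta$ with $\hat\tau_\theta\le2^j$. For $0\le k<K$, let $\Theta_{j,k}$ be a maximal $4^{-k}$-separated subset of it. These sets are fixed by the conditioning, and $\log|\Theta_{j,k}|\lesssim v(k+1)$ for all $k\le K$.

Let $L_{j,k}$ be a large multiple of $v(k+1)+j+\log(1/\delta)$. Apply (10) with $L=L_{j,k}$ to all points of $\Theta_{j,k}$ and to all pairs in $\Theta_{j,k}\times\Theta_{j,k+1}$. The total failure probability is at most $\delta$.

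**Chaining.** Fix a retained $\theta$, put $j=\lceil\log_2\hat\tau_\theta\rceil$, and let $\theta_k$ be a nearest point of $\Theta_{j,k}$, with $\theta_K=\theta$. Let $k_0$ be the least $k\le K$ with $\sqrt{W2^j}\,2^{-k}\le\hat\sigma_\theta$, or $K$ if there is none. Since $\hat\sigma_\theta^2\lesssim W$,
$$j+k_0+1\lesssim\log(e+W\hat\tau_\theta/\hat\sigma_\theta^2).$$
By (9) and Lemma 4, $\|\psi_{\theta_{k_0}}\|+\sqrt{W\varepsilon}\lesssim\hat\sigma_\theta$. For $k_0\le k<K$, (9) also gives
$$\|\psi_{\theta_{k+1}}-\psi_{\theta_k}\|+\sqrt{W\varepsilon}\lesssim\hat\sigma_\theta2^{-(k-k_0)}.$$
Along this chain, the square-root terms in (10) therefore sum to $\lesssim\Phi(\hat\sigma_\theta,\hat\tau_\theta)$.

Finally, $\hat\tau_\theta\le2/\varepsilon$, so $j,K\lesssim\log N$ and $L_{j,k}\lesssim\mathcal E$. The linear terms thus sum to $\lesssim W\mathcal E\log N/N\le\zeta$. ∎

**Completion of the proof.** Outside a total probability of $4\delta$, Lemmas 4 and 5 give, for all retained $\theta$,
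$$|\hat M(\theta)-M(\theta)|\le C_1\Phi(\hat\sigma_\theta,\hat\tau_\theta)+O(\zeta).\tag{11}$$
Let $\omega$ cover $\pi$, put $\theta=(\pi,\beta^*)$, and choose $\theta'=(\pi',\beta')\in\Theta_N$ within $\varepsilon^2$ of $\theta$.

*The point $\theta'$ is retained.* We have $\mathbb P_0\omega=1$ and $|\mathbb P_0\omega D_{\pi'}h|\le4\varepsilon^2$ for $h\in\mathcal H$. Lemma 1(a) gives (2). Lemma 3, applied to $\hat Q_{\theta'}$ and to $Q$, gives (3) when $C_1$ is large. So $\omega$ is admissible for $\theta'$.

*Its penalty is small.* Lemmas 4 and 2(b) give $\hat\sigma(\theta',\omega)\lesssim\sigma+\sqrt{W\varepsilon}$. For any $w\in\mathcal W$, Lemma 1 and the bound $\mathbb P_0w\le1+\operatorname{Imb}_0(\pi',w)$ give
$$\operatorname{Imb}_0(\pi,w)\le\operatorname{Imb}_0(\pi',w)+4\varepsilon^2\mathbb P_0w\lesssim\operatorname{Imb}_1(\pi',w)+\varepsilon .$$
Also $\mathbb P_1\omega(\omega-w)\le\mathbb P_0\omega(\omega-w)+2W\varepsilon$. Hence $\tau_1(\pi',\omega)\lesssim\tau$.

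The function $\Phi$ is increasing in both arguments and subadditive in the first. It changes by a bounded factor when either argument is multiplied by a constant. Since $\tau\le1/\varepsilon$,
$$\Phi(\hat\sigma_{\theta'},\hat\tau_{\theta'})\lesssim\Phi(\sigma,\tau)+\Phi(\sqrt{W\varepsilon},1/\varepsilon)\lesssim\Phi(\sigma,\tau)+\varepsilon^{3/2}.$$

*Pessimism.* By (11) and the definition of $\hat\theta$,
$$\rho(\hat\pi)\ge M(\hat\theta)\ge M(\theta')-2C_1\Phi(\hat\sigma_{\theta'},\hat\tau_{\theta'})-O(\zeta).$$
Lemma 2(b) gives $M(\theta')\ge\rho(\pi)-2\varepsilon^2$, which proves (4). ∎

### B. Proof of Corollary 1

We use the notation and assumption numbers of Qi and Liao (2020). Their Assumption 1 allows $b=O(\log N)$. Their Lipschitz condition on the policies and their Assumption 2(b) give our entropy bound on $\Pi$. Their Assumption 2(d) provides a bound $W$ on the ratios.

Let $\mathcal F$ consist of zero and of $J_1$-balls in $\mathcal F_1$ and $\mathcal F_2$ that contain all the $\tilde Q^{\pi,\beta}$ and $\tilde H^\pi$. Such balls exist by their Assumptions 4(a) and 5(a). By their Assumptions 5(b) and 5(d), a $J_2$-ball in $\mathcal G_2$ contains every $e^\pi=\omega^\pi/\|\omega^\pi\|^2$. Let $\mathcal W$ consist of the functions $\min\{W,tg_+\}$, with $g$ in this ball and $1\le t\le W$. Then $\mathcal W$ contains every $\omega^\pi$, and their Assumption 3 gives our entropy bounds on $\mathcal F$ and $\mathcal W$.

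The identity $e^\pi=1+\mathbb E[D_\pi\tilde H^\pi|x]$ and (5) bound $\tau$ independently of $N$. Finally, $\varepsilon=O(N^{-1/2}\log N)$, so $\zeta=o(N^{-1/2})$. Apply Theorem 1. ∎

### C. Proofs of the Lower Bounds

We describe each example with $R_{\max}=1$ and value functions bounded by $3/(1-c)$. Dividing by $3/(1-c)$ then gives the normalization of Section 4.

**Proof of Theorem 2.** Put
$$p=\frac1{2\tau},\quad \gamma=\frac{p\sigma^2}W,\quad q=\frac{1-c}2,\quad \Delta=\frac W{6\sigma}\sqrt{\frac\ell N},\quad K=\big\lfloor\{e/(2\gamma)\}^v\big\rfloor .$$
Then $\Delta\le p$, $K\ge2$ and $\log K\ge\frac v4\log(e+W\tau/\sigma^2)$.

By the Gilbert–Varshamov bound, there is a set $U$ of $K$ vectors in $\{0,1\}^J$, with $J\lesssim\log K$, each having $J/2$ ones and with pairwise inner products at most $3J/8$. To obtain it, append to each word of a code of relative distance $1/4$ its complement.

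*The instances.* The state is $(j,i,y)\in\{1,\dots,J\}\times\{0,1\}^2$, the action is $a\in\{0,1\}$, and the reward is $-y$. With probability $p$, the pair $(j,i)$ resets to $(j',0)$ with $j'$ uniform. Otherwise it moves to $(j,\max\{i,a\})$. In the instance $u^*\in U$, the new $y$ is Bernoulli with mean $q(1-\Delta u^*_ji)$, evaluated at the new $(j,i)$.

When $i=1$, all policies choose the action uniformly. When $i=0$, the policy $\pi_u$ chooses $a=1$ with probability $\gamma u_j$, and the behavior policy does so with probability $\gamma/W$. The class $\Pi=\{\pi_u:u\in U\}$ has $K$ members and diameter at most $2\gamma$, so it satisfies Assumption 2.

*Parts (a) and (b).* If $a=1$ is chosen with probability $g\le p$ at $(j,0)$, the stationary probability of $i=1$ given $j$ is
$$\kappa(g)=\frac{(1-p)g}{p+(1-p)g}\in\Big[\frac g{4p},\ \min\Big\{\frac gp,\frac12\Big\}\Big].$$
The density ratio $\omega$ of $\pi_u$ is therefore at most $4$ where $i=a=0$, and at most $4W$ elsewhere. Hence
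$$\|\omega\|^2\le4+4W\{\gamma+\kappa(\gamma)\}\le12\sigma^2,$$
which gives $\sigma(\pi_u,\omega)\le7\sigma$ after normalization.

The resets couple any two copies of the chain at rate $p$, which gives the stated $b$. They also show that the relative value function of the reward $-y$ is bounded by $1+q\Delta/p\le2$. Each $r_\beta$ is affine in $y$, with slope at most $1/(1-c)$ in absolute value. We may thus let $\mathcal F$ contain all functions bounded by $3/(1-c)$, and $\mathcal W$ all functions with values in $[0,4W]$. There are $8J$ state-action pairs, so $\Gamma\le C_\alpha\ell$.

The relative value function of the reward $\omega$ is bounded by $4W/p$. So (5) gives $\tau_0\le1+1/p\le3\tau$.

*Part (c).* Since $\Pr(y=1)\le1-c$, the choice $\beta=0$ is optimal, and
$$\rho(\pi_u)=-\frac12+\frac{\Delta\kappa(\gamma)\langle u,u^*\rangle}{2J}.$$
Every $u\ne u^*$ thus has regret at least $\Delta\kappa(\gamma)/16\ge\sigma\sqrt{\ell/N}/384$. After normalization, this exceeds the bound in (c).

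Let $\mathsf P_u$ be the law of the data in instance $u$, and $\mathsf P_0$ the law when $u^*=0$. The variables $(j,i,a)$ have the same joint law under all of them. At most $2N$ values of $y$ are observed. Each has $i=1$ with probability at most $\sigma^2/W^2$, and then contributes at most $2\Delta^2$ to the symmetrized Kullback–Leibler divergence. Hence
$$\mathrm{KL}(\mathsf P_u,\mathsf P_0)+\mathrm{KL}(\mathsf P_0,\mathsf P_u)\le4N\Delta^2\sigma^2/W^2=\ell/9 .$$
For any estimator $\hat u$, some $u$ has $\mathsf P_0(\hat u=u)\le1/K$. If $\mathsf P_u(\hat u=u)\ge1-\delta$, the data processing inequality bounds the same sum from below by
$$(1-\delta)\log K+\tfrac12\log(1/\delta)-2\log2\ge\ell/8 .$$
This is a contradiction. ∎

**Proof of Theorem 3.** We use the mixture method, as in Robins et al. (2009). For a small $c_0>0$ depending on $\alpha$, choose the parameters as follows.

- If $\alpha\ge1/3$, take $p=1$ and $\kappa=h=c_0(\Gamma/N)^{1/(2+2\alpha)}$.
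- If $\alpha<1/3$, take $p=\kappa=h^2=c_0(\Gamma/N)^{1/2}$.

Put $\lambda=\kappa/p$. In both cases $ph^2=\kappa^2$, $\kappa\le h\le\lambda\le1$ and $N\kappa^2\lambda^{2\alpha}\le c_0^2\Gamma$. Let $g$ range over $K=\lceil16e^{2N\kappa^2}\rceil$ orthogonal, mean-zero, $\pm1$-valued functions on a finite set with the uniform measure, such as Walsh functions.

*The instances.* The state is $(j,y)$, with $j$ in this set and $y=\pm1$. The reward is $y$ and the action is $a\in\{0,1\}$. In the instance $(g,\varsigma)$, where $\varsigma=\pm1$, the coordinate $j$ is redrawn from the density $1+hg$ with probability $p$, and is otherwise unchanged. Independently, $y'$ has mean $a\varsigma\kappa g(j)$.

The data are i.i.d. transitions from uniform $(j,y,a)$. The two policies always play a fixed action $a_0\in\{0,1\}$, and their values are $a_0\varsigma\kappa h$. Direct substitution shows that the value function of the reward $y$ and the density ratio are
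$$Q=y+\varsigma\kappa g(j)\Big(a+a_0\frac{1-p}p\Big),$$
$$\omega=2\cdot\mathbf 1_{\{a=a_0\}}\,\{1+hg(j)\}\,\big[1+ya_0\varsigma\kappa\{(1-p)g(j)+ph\}\big].$$

Each $r_\beta$ has the form $ty+\text{constant}$ with $t\in[0,1]$. Let $\mathcal F$ consist of all the functions $tQ$, and $\mathcal W$ of all the $\omega$. These lie within $O(\lambda)$ of $ty$ and of $2\cdot\mathbf 1_{\{a=a_0\}}$ respectively, and $\omega\le4$. Their entropies at scale $u$ are therefore at most
$$\log(C/u)+\log(4K)\,\mathbf 1_{\{u\le C\lambda\}}.$$
This is at most $\Gamma u^{-2\alpha}$ when $c_0$ is small and $\Gamma$ is large.

*Indistinguishability.* Reveal the indicator $\iota$ of a redraw, which can only help the estimator. Relative to the model with $g=0$, one transition has likelihood ratio
$$\{1+y'a\varsigma\kappa g(j)\}\{1+\iota hg(j')\}.$$
For fixed $\varsigma$, the inner product of two such ratios is $1$ if $g\ne g'$. If $g=g'$, it is $(1+\kappa^2/2)(1+ph^2)\le e^{2\kappa^2}$.

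The uniform mixture over $g$ thus has $\chi^2$-divergence at most $e^{2N\kappa^2}/K\le1/16$ from that model. The mixtures for $\varsigma=1$ and $\varsigma=-1$ are then within $1/4$ in total variation. So in some instance the estimator selects the wrong policy with probability at least $3/8$. Its regret is then $\kappa h$, which has the stated order. ∎

### D. Proof of Theorem 4

(a) The definition of $\xi_\theta$ gives
$$\mathbb P_Nwr_\beta-M(\theta)=\mathbb P_Nw\xi_\theta-\mathbb P_NwD_\pi Q^\theta+M(\theta)(\mathbb P_Nw-1).$$
With $S=\sup_{w,\theta}|\mathbb P_Nw\xi_\theta|$, it follows that
$$|\mathbb P_Nwr_\beta-M(\theta)|\le S+2\operatorname{Imb}_N(\pi,w).$$
By the definition of $\check\pi$, for every $\pi$ and $w$,
$$\rho(\pi)-\rho(\check\pi)\le2S+4\operatorname{Imb}_N(\pi,w)+N^{-1/2}.$$

The functions $w\xi_\theta/(2W)$ have conditional mean zero. They depend in a Lipschitz way on $(w/W,\pi,Q^\theta)$, so their entropy is at most $c_\alpha(\Gamma+v)u^{-2\alpha}$. Repeat the chaining in Lemma 1, with nets inside this class and the Azuma–Hoeffding inequality in place of (6). This bounds $S$ as required.

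(b) *The instances.* The state and the reward are $y=\pm1$, and the next state has mean $g_\vartheta(a)$, where $\vartheta=(\vartheta_0,\dots,\vartheta_m)\in[-1/4,1/4]^{m+1}$. The actions are $a_0$, $a_*$, the pairs $(j,\pm)$ for $1\le j\le m$, and the vectors $u\in\{\pm1\}^m$. Set
$$g_\vartheta(a_0)=0,\quad g_\vartheta(a_*)=\vartheta_0,\quad g_\vartheta(j,\pm)=\pm\vartheta_j,\quad g_\vartheta(u)=2\vartheta_0+\frac1m\sum_{j=1}^mu_j\vartheta_j .$$
The two policies always play $a_0$ and $a_*$ respectively. Assumption 3 holds with $\mathcal F=\{t(y+g_\vartheta(a))\}$, where $t\in[0,1]$ and $\vartheta$ both vary.

The data form one trajectory of length $N=4mn$, started at $y=1$. The behavior policy plays each $(j,\pm)$ for $n$ consecutive steps, and then one vector $u$ for the remaining $N/2$ steps.

Let $w_0$ equal $2$ on all pairs $(j,\pm)$ and zero elsewhere. Let $w_u$ equal $2$ on the pairs $(j,-u_j)$, equal $1$ on $u$, and vanish elsewhere. These weights form $\mathcal W$, so $\Gamma\le C_\alpha m$. For the vector $u$ that is played and for every $\vartheta$,
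$$\mathbb P_Nw_0=\mathbb P_Nw_u=1,\qquad\mathbb P_Nw_0g_\vartheta=0,\qquad\mathbb P_Nw_ug_\vartheta=\vartheta_0 .$$
The remaining terms $y'-y$ telescope along each run of one action. Both imbalances are thus at most $8m/N$, and at most $3m/N$ after normalization.

*Indistinguishability.* Put $h=1/(8\sqrt n)$ and $\vartheta_j=hs_j$ for $j\ge1$, with independent uniform signs $s_j$. Let $\bar s_j$ be the posterior mean of $s_j$ after the first half of the data, and let $\nu=1-\mathbb E\bar s_j^2$. Pinsker's inequality gives $\mathbb E|\bar s_j|\le\sqrt{3nh^2}<1/4$, so $\nu\ge3/4$.

Under the hypothesis $\varsigma=\pm1$, take $\vartheta_0=\varsigma h\nu/4$. Let the behavior policy draw the $u_j$ independently, with means $-\varsigma(s_j-\bar s_j)/2$. Given the first half of the data, $u$ is then uniform under both hypotheses.

The products $u_js_j$ are independent with mean $-\varsigma\nu/2$. Hence $g_\vartheta(u)$ has mean zero and variance at most $h^2/m$. By Pinsker's inequality, replacing the states in the second half by fair signs changes the law of the data by at most
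$$\tfrac12\sqrt N\,\mathbb E|g_\vartheta(u)|\le h\sqrt n=\tfrac18$$
in total variation. The two hypotheses are therefore within $1/4$ of each other.

So in some instance the estimator selects the wrong policy with probability at least $3/8$. After normalization, its regret is $|\vartheta_0|/3\ge\sqrt{m/N}/64$. ∎
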